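\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Salem numbers and universal expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An expansion in a base $q\in(1,2)$ with digits $0$ and $1$ is called \emph{universal} if it contains every finite word. The problem of finding the bases in which all interior points have such an expansion goes back to Erd\H{o}s and Komornik. Pisot numbers never have this property, and a theorem of Feng shows that Salem numbers below $\sqrt2$ do.
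We solve the problem for all Salem numbers: the property holds if and only if $q$ is smaller than the golden ratio. For these bases we also prove that the values at $q$ of the polynomials with coefficients $\pm1$ are dense in the real line and that, for every $\xi>0$, the distance from $\xi q^n$ to the sums of distinct powers of $q$ tends to zero along a set of exponents of density one.
\end{abstract}

\section{Introduction}
Fix $q\in(1,2)$ and put $M=\frac1{q-1}$, $I=[0,M]$. Every $x\in I$ has at least one \emph{expansion}
\[
x=\sum_{i\ge1} w_iq^{-i},\qquad w_i\in\{0,1\}.
\]
When $q$ is smaller than the golden ratio $\varphi=\frac{1+\sqrt5}2$, every interior point of $I$ has a continuum of expansions \cite{EJK1}. Since the 1990s, much work has gone into understanding how varied these expansions are. The question is tied to the distribution of the two sets
\[
X(q)=\Big\{\sum_{i=0}^n \epsilon_iq^i:\ n\ge0,\ \epsilon_i\in\{0,1\}\Big\},\quad
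A(q)=\Big\{\sum_{i=0}^n \epsilon_iq^i:\ n\ge0,\ \epsilon_i=\pm1\Big\},
\]
and one would like to know which bases have the following properties:
\begin{enumerate}
\item[(U)] every $x\in(0,M)$ has a \emph{universal} expansion, that is, one containing all finite words over $\{0,1\}$ (Erd\H{o}s and Komornik \cite{EK});
\item[(G)] the gaps between consecutive elements of $X(q)$ tend to zero (Erd\H{o}s, Jo\'o and Komornik \cite{EJK1,EJK2});
\item[(D)] the set $A(q)$ is dense in $\RR$ (Peres and Solomyak \cite{PS}).
\end{enumerate}
Property (G) implies (U), see \cite{EK}. Both fail for $q\ge\varphi$, and all three fail for Pisot numbers. It is natural to expect that Pisot numbers are the only obstruction below $\varphi$. The difficulty in (U) lies in the word ``every'': in any base $q\in(1,2)$, almost all points have a universal expansion \cite{Si}.

These questions can be phrased in terms of the maps $T_0(x)=qx$ and $T_1(x)=qx-1$. For a word $w=w_1\cdots w_n$ of length $|w|=n$, let
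\[
T_w(x)=T_{w_n}\circ\cdots\circ T_{w_1}(x)=q^nx-\sum_{i=1}^n w_iq^{n-i}.
\]
Then $w$ is a prefix of an expansion of $x$ if and only if $T_w(x)\in I$. If $\bar w$ denotes the word obtained by exchanging the digits $0$ and $1$, then
\begin{equation}\label{eq:symmetry}
T_{\bar w}(M-x)=M-T_w(x).
\end{equation}

\begin{definition}[Remainders]
The set of \emph{remainders} of $x$ at time $n\ge0$ is
\[
R_n(x)=\{T_w(x):\ |w|=n\}\cap I.
\]
For $0<\varepsilon<M$, we call a set \emph{$\varepsilon$-dense} if it meets every closed subinterval of $I$ of length $\varepsilon$.
\end{definition}

We will often use that $R_n(y)\subset R_{s+n}(x)$ whenever $y\in R_s(x)$. The next lemma is a standard reduction of (U) to a statement about remainders.

\begin{lemma}\label{l:universal}
If $\bigcup_n R_n(x)$ is dense in $I$ for every $x\in(0,M)$, then \textup{(U)} holds.
\end{lemma}

\begin{proof}
For any word $u$, the set $T_u^{-1}\big((0,M)\big)$ is an open subinterval of $I$. Hence, given $x\in(0,M)$, there is a word $v$ with $T_{vu}(x)\in(0,M)$. We repeat this from the new point, letting $u$ run through all finite words. The concatenation is a universal expansion of $x$.
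\end{proof}

\subsection{Salem bases: old and new results}
Erd\H{o}s and Komornik \cite{EK} proved (G), and thus (U), for $q\le2^{1/4}$ with one possible exception. Sidorov and Solomyak \cite{SS} treated bases below $\sqrt2$ under conditions on their conjugates, and Akiyama and Komornik \cite{AK} covered all $q\le2^{1/3}$. Feng \cite{F} then obtained (G) for every $q<\sqrt2$ such that $q^2$ is not a Pisot number. The bound $\sqrt2$ is inherent in this approach. One writes $X(q)=X(q^2)+qX(q^2)$, using one summand to produce small gaps and the other to move them into position, and both steps need $q^2<2$.

Recall that a \emph{Salem number} is a real algebraic integer $q>1$ whose other conjugates lie in the closed unit disc, at least one of them on the boundary. These conjugates are then $1/q$ and some non-real numbers of modulus one. Salem numbers are the non-Pisot bases closest to the known obstruction: they accumulate at every Pisot number from both sides \cite{Sa}, and they have no second expanding conjugate to exploit. In particular, infinitely many of them lie in $(\sqrt2,\varphi)$. Our first result decides (U) for all Salem bases.

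\begin{theorem}\label{th:universal}
Let $q\in(1,2)$ be a Salem number. Every $x\in(0,M)$ has a universal expansion in base $q$ if and only if $q<\varphi$.
\end{theorem}

It is a consequence of the following stronger statement.

\begin{theorem}\label{th:density}
Let $q<\varphi$ be a Salem number. For every $x\in(0,M)$ and every $\varepsilon\in(0,M)$, the set
\[
\{n\ge0:\ R_n(x)\text{ is $\varepsilon$-dense}\}
\]
has natural density one. In particular, for all $\xi>0$ and $\varepsilon>0$, the interval $[\xi q^n-\varepsilon,\xi q^n]$ meets $X(q)$ for all $n$ outside a set of density zero.
\end{theorem}

Applying this to the midpoint of $I$, we obtain (D).

\begin{theorem}\label{th:pm}
If $q<\varphi$ is a Salem number, then $A(q)$ is dense in $\RR$.
\end{theorem}

In Section~\ref{sec:count} we show that the number of remainders grows at least linearly in time. In Section~\ref{sec:dense} we turn this growth into density and prove the three theorems.

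\begin{remark}
Some bound on $q$ is needed in Theorem~\ref{th:pm}, since Borwein and Hare \cite{BH} found Salem numbers for which $A(q)$ is discrete. An example is the root $q=1.722\ldots$ of $x^4-x^3-x^2-x+1$.
We also stress that we do not prove (G), which would require removing the exceptional set of exponents in Theorem~\ref{th:density}.
\end{remark}

\subsection{Related ideas in the literature}
Several ingredients of the proof have predecessors. Choosing digits so as to make a conjugate sum large is the method of \cite{AK}. There, one expands zero with the digits $\{-1,0,1\}$, which leaves much freedom. Here the expanded point is prescribed and, for $q$ near $\varphi$, few digits can be chosen. We will see that these few choices suffice for a conjugate far enough to the left on the unit circle, and that such a conjugate always exists.

The interval bounded by the two points of period two, on which we induce, is a familiar tool for producing many expansions; see \cite{B}. The separation estimate in Section~\ref{sec:dense} is due to Garsia \cite{G}. Adding up small differences that come from disjoint blocks of digits goes back to \cite{EJK2,EK}. Our use of a positive proportion of scales is an elementary relative of the multiscale analysis of sumsets in \cite{H}. Finally, the principle that a set which is large in the directions of the unimodular conjugates becomes dense at most times appears, for toral automorphisms, in \cite{LS}. Apart from a classical theorem of Kronecker, the proofs below are self-contained.

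\section{Unimodular conjugates and the number of remainders}\label{sec:count}
From now on, $q<\varphi$ is a Salem number of degree $d$. Constants may depend on $q$. We first locate a suitable conjugate.

\begin{proposition}\label{p:conjugate}
The number $q$ has a conjugate $e^{i\omega}$ with $2\cos\omega<-\frac76$.
\end{proposition}

\begin{proof}
The algebraic integer $t=q+1/q$ lies in $(2,\sqrt5)$. Its other conjugates are the numbers $2\cos\omega\in(-2,2)$, where $e^{i\omega}$ is a conjugate of $q$. Suppose that they are all at least $-\frac76$, and put $u=t^2-t-1>1$. On the interval $[-\frac76,\sqrt5]$, the polynomial $x^2-x-1$ takes values in $[-\frac54,4-\sqrt5]$. Hence all conjugates of $u$ lie in this last interval.

By Kronecker's theorem \cite{K}, if an algebraic integer has all its conjugates in $[-2,2]$, then these conjugates are the numbers $2\cos\frac{2\pi j}{n}$, $\gcd(j,n)=1$, for some $n\ge1$. The largest conjugate of $u$ satisfies
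\[
2\cos\tfrac{2\pi}6=1<2\cos\tfrac{2\pi}n\le4-\sqrt5<1.77<2\cos\tfrac{2\pi}{13},
\]
thus $7\le n\le12$. For $n=7,8,9,11,12$, the smallest conjugate is at most $-\sqrt2<-\frac54$. Therefore $n=10$ and $u=\varphi$.

It follows that $t$ is a root of $x^2-x-\varphi^2$. The discriminant $7+2\sqrt5$ has norm $29$, so it is not a square in $\QQ(\sqrt5)$, and the other root $1-t$ is a conjugate of $t$. Since $(2t-1)^2=7+2\sqrt5>\frac{100}9$, we have $t>\frac{13}6$ and $1-t<-\frac76$, a contradiction.
\end{proof}

We fix such a conjugate and write $\tau=-2\cos\omega\in(\frac76,2)$.

Next we describe the choices of digits that are always available. Let
\[
p=\frac1{q^2-1},\qquad a=qp-1=\frac{q+1-q^2}{q^2-1},\qquad J=[p,qp],\qquad K=[a,M-a].
\]
Since $1<q<\varphi$, we have $0<a<p$. As $p+qp=M$, both intervals $J\subset K$ are symmetric about $M/2$. Note that $T_1(J)=[a,p]$. For $y\in J$, define
\[
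k(y)=\min\{k\ge2:\ q^{k-1}(qy-1)\ge p\},\qquad l(y)=k(M-y),
\]
and consider the two \emph{moves}
\[
\mathsf A(y)=1\,0^{k(y)-1},\qquad \mathsf B(y)=0\,1^{l(y)-1}.
\]
We say that a word $v$ \emph{leads} from $x\in K$ to $J$ if $T_v(x)\in J$ and $T_{v'}(x)\in K$ for all prefixes $v'$ of $v$.

\begin{lemma}\label{l:moves}
Let $y\in J$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i:moves1} The moves $\mathsf A(y)$ and $\mathsf B(y)$ have length at most $k(p)$ and lead from $y$ to $J$.
\item\label{i:moves2} We have $k(y)=2$ or $l(y)\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part \ref{i:moves1}.}
The function $k$ is non-increasing. Under $\mathsf A(y)$, the point $y$ is sent into $[a,p]$ and then multiplied by $q$ repeatedly. It is at most $p$ before the last multiplication and at least $p$ after it, so it ends in $J$. The claim for $\mathsf B(y)$ follows from \eqref{eq:symmetry}.

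\smallskip\noindent
\textbf{Part \ref{i:moves2}.}
If $k(y)\ge3$ and $l(y)\ge4$, then $qy-1<p/q$ and $q(M-y)-1<p/q^2$. Adding these inequalities gives $qM-2<M/q^2$, that is, $M(q^3-1)<2q^2$. This means $q+1<q^2$, contradicting $q<\varphi$.
\end{proof}

To a non-empty word $w=w_1\cdots w_n$ we attach the sum
\[
S(w)=\sum_{j=2}^n (w_j-w_{j-1})\cos(j\omega).
\]
Only the positions where the digit changes contribute to $S$, so the runs of equal digits inside the moves cost nothing. The key lemma says that $S$ can be pushed in either direction, from any point and at any time. Put $C=2k(p)$.

\begin{lemma}\label{l:gain}
There is $\kappa>0$ with the following property. For every non-empty word $w$, every $y\in J$ and every $\sigma\in\{-1,1\}$, there is a word $v$ of length at most $C$ which leads from $y$ to $J$ and satisfies
\[
\sigma\big(S(wv)-S(w)\big)\ge\kappa.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:symmetry} and $S(\bar w)=-S(w)$, we may assume that $w$ ends with $0$. Let $n=|w|$ and $g_j=\sigma\cos((n+1+j)\omega)$, so that
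\begin{equation}\label{eq:recurrence}
g_{j+2}=-\tau g_{j+1}-g_j.
\end{equation}
The word $v$ will consist of one or two moves, the second one being taken at the point reached by the first. Suppose that $j$ digits have already been appended to $w$. If the last digit is $0$, then the moves $\mathsf A$ and $\mathsf B$ add $g_j-g_{j+1}$ and $g_{j+1}$ to $\sigma S$, respectively. If it is $1$, they add $-g_{j+1}$ and $g_{j+1}-g_j$.

Thus a single move gains $g_0-g_1$ or $g_1$. Assume that neither quantity is positive. Since $(g_0,g_1)\ne(0,0)$, we can write $g_0=-\alpha$ and $g_1=-\beta$ with $\alpha>0$ and $0\le\beta\le\alpha$. By \eqref{eq:recurrence},
\[
g_2=\alpha+\tau\beta,\qquad g_3=-\tau\alpha-(\tau^2-1)\beta,\qquad g_4=(\tau^2-1)\alpha+(\tau^3-2\tau)\beta.
\]
By Lemma~\ref{l:moves}\,\ref{i:moves2}, one of the following cases applies.

\smallskip\noindent
\textbf{Case $k(y)=2$.} The move $\mathsf A$ followed by $\mathsf A$ gains
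\[
g_0-g_1+g_2-g_3=\tau\alpha+(\tau^2+\tau)\beta>0.
\]

\noindent
\textbf{Case $l(y)=2$.} The move $\mathsf B$ followed by $\mathsf A$ gains
\[
g_1-g_3=\tau\alpha+(\tau^2-2)\beta\ge\alpha\min\{\tau,\ \tau^2+\tau-2\}>0.
\]

\noindent
\textbf{Case $l(y)=3$.} The move $\mathsf B$ followed by $\mathsf B$ gains
\begin{align*}
g_1-g_3+g_4&=(\tau^2+\tau-1)\alpha+(\tau^3+\tau^2-2\tau-2)\beta\\
&\ge\alpha\min\{\tau^2+\tau-1,\ \tau^3+2\tau^2-\tau-3\}>0.
\end{align*}
Here we used that $\tau^3+2\tau^2-\tau-3$ is increasing for $\tau\ge1$ and equals $\frac{31}{216}$ at $\tau=\frac76$.

\smallskip
In each of the three cases, we have found three available gains which are fixed linear forms in $(g_0,g_1)$ and whose maximum is positive away from the origin. The point $(g_0,g_1)$ lies on the ellipse $\{(\cos\theta,\cos(\theta+\omega)):\theta\in\RR\}$, which is compact and avoids the origin. Hence the three maxima are bounded below on it by a common $\kappa>0$.
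\end{proof}

We can now count remainders.

\begin{proposition}\label{p:count}
There is $c>0$ such that, for all $x\in K$ and $n\ge0$, the set $R_n(x)\cap K$ is non-empty and has at least $cn$ elements.
\end{proposition}

\begin{proof}
Some non-empty word of length at most $C$ leads from $x$ to $J$: take a block of zeros if $x<p$, a block of ones if $x>qp$, and $\mathsf A(x)$ otherwise. Given a target $h\ge0$, we extend this word indefinitely in stages. At each stage we apply Lemma~\ref{l:gain} to the current word $w$ and the point $y=T_w(x)$, with $\sigma=1$ if $S(w)\le h$ and $\sigma=-1$ otherwise. Let $w(h,n)$ be the prefix of length $n$ of the resulting sequence. Then $T_{w(h,n)}(x)\in K$ for all $n$.

Each digit changes $S$ by at most $1$, so $|S|\le C$ for the initial word, and each stage changes $S$ by at most $C$. After at most $(h+C)/\kappa+1$ stages we have $h<S\le h+C$. From then on, $|S-h|\le C$ at the end of every stage. Consequently,
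\begin{equation}\label{eq:target}
\big|S(w(h,n))-h\big|\le2C\qquad\text{if}\quad n\ge C\Big(\frac{h+C}{\kappa}+2\Big).
\end{equation}

Now let $w,w'$ be words of length $n\ge1$ with $T_w(x)=T_{w'}(x)$. Then $\sum_j(w_j-w_j')q^{n-j}=0$. Put $z=e^{i\omega}$. Since $z^{-1}$ is a conjugate of $q$, we get $\sum_jw_jz^j=\sum_jw'_jz^j$. From the identity
\[
\sum_{j=2}^n(w_j-w_{j-1})z^j=(1-z)\sum_{j=1}^nw_jz^j-w_1z+w_nz^{n+1}
\]
we infer that $|S(w)-S(w')|\le2$.

Therefore the non-negative multiples $h$ of $4C+3$ which satisfy the condition in \eqref{eq:target} give pairwise distinct points $T_{w(h,n)}(x)$. Their number grows linearly in $n$, uniformly in $x$. Decreasing $c$ takes care of small $n$.
\end{proof}

\section{Density results for the remainders}\label{sec:dense}
Linear growth is slow, but it is matched by a polynomial lower bound for distances. Indeed, the difference of two distinct elements of $R_n(x)$ is a non-zero algebraic integer $\sum_{j<n}c_jq^j$ with $c_j\in\{-1,0,1\}$. Its images under the other $d-1$ embeddings of $\QQ(q)$ have modulus at most $n$, and its norm is a non-zero integer. This gives Garsia's estimate
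\begin{equation}\label{eq:garsia}
|y-y'|\ge n^{-(d-1)}\qquad\text{for distinct } y,y'\in R_n(x).
\end{equation}
We combine the two bounds by means of the following lemma. For a finite set $F\subset\RR$ and $y\in F$, the set of \emph{scales} of $F$ at $y$ is
\[
\Sigma_F(y)=\{j\in\ZZ:\ q^{-j-1}<|y-y'|\le q^{-j}\ \text{for some } y'\in F\}.
\]

\begin{lemma}\label{l:scales}
Every finite non-empty set $F\subset\RR$ contains a point $y$ with $\#\Sigma_F(y)\ge\log_4\#F$.
\end{lemma}

\begin{proof}
We use induction on $\#F$, the case of one point being trivial. Let $\Delta>0$ be the diameter of $F$. There is a subset $F'$ of diameter at most $\Delta/4$ with $\#F'\ge\#F/4$. Choose $y\in F'$ by the induction hypothesis. Some $y'\in F$ satisfies $|y-y'|\ge\Delta/2$. Two distances belonging to the same scale have ratio less than $q<2$, so $y'$ contributes a scale which is not in $\Sigma_{F'}(y)$.
\end{proof}

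In what follows, $\eta=q^{-j_0}$ with an integer $j_0\ge0$, and
\[
\rho=\frac{\log q}{2(d-1)\log4}.
\]
It is essential that $\rho$ does not depend on $\eta$.

\begin{lemma}\label{l:marked}
Given $\eta$, for every sufficiently large integer $L$ there is $\ell\ge1$ with the following property. For each $x\in K$, there is $y\in R_\ell(x)\cap K$ such that at least $\rho L$ integers $i\in[0,L)$ satisfy
\begin{equation}\label{eq:marked}
\eta/q<q^i|y-y'|\le\eta\qquad\text{for some } y'\in R_\ell(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\lfloor q^{(L-1)/(d-1)}\rfloor$ and $F=R_\ell(x)\cap K$. By Proposition~\ref{p:count} and Lemma~\ref{l:scales}, some $y\in F$ has at least $\log_4(c\ell)=2\rho L-O(1)$ scales. By \eqref{eq:garsia}, all of them are smaller than $L$. Since $F\subset I$, the number of scales below $j_0$ is bounded in terms of $q$ and $\eta$. Each of the other scales $j$ gives an integer $i=j-j_0\in[0,L)$ satisfying \eqref{eq:marked}.
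\end{proof}

Two remainders which follow the same digits keep their difference, up to the factor $q^i$. We use this to accumulate many differences of size about $\eta$ at the same time. For $x\in K$ and $n\ge0$, let $r(x,n)$ be the supremum of the integers $r\ge0$ for which there are $b\in K$ and real numbers $e_1,\dots,e_r$ with $\eta/q<|e_j|\le\eta$ and
\begin{equation}\label{eq:cube}
\Big\{b+\sum_{j\in E}e_j:\ E\subset\{1,\dots,r\}\Big\}\subset\{T_w(x):\ |w|=n\}.
\end{equation}
The $e_j$ need not be distinct. The value $r=0$ is always possible by Proposition~\ref{p:count}.

\begin{lemma}\label{l:average}
Given $\eta$ and an integer $m\ge0$, there is $N_m$ such that
\[
\sum_{n=0}^{N-1}\min\{r(x,n),m\}\ge\frac{\rho m}2\,N\qquad\text{for all } x\in K,\ N\ge N_m.
\]
\end{lemma}

\begin{proof}
We start with an observation. Let $y\in R_s(x)\cap K$ and $i\ge0$. Then $r(x,s+i)\ge r(y,i)$. If moreover $y'\in R_s(x)$ and $\eta/q<q^i|y-y'|\le\eta$, then
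\[
r(x,s+i)\ge r(y,i)+1,
\]
because $T_v(y')=T_v(y)+q^i(y'-y)$ for all words $v$ of length $i$, so that $q^i(y'-y)$ can be added to the list of the $e_j$.

The lemma is trivial for $m=0$. Assume that it holds for $m$. Choose $L\ge N_m$ large enough for Lemma~\ref{l:marked}, and let $\ell$ be given by that lemma. Let $x\in K$, and let $s=\ell+\nu L$ with an integer $\nu\ge0$. Pick $x'\in R_{\nu L}(x)\cap K$, and let $y\in R_\ell(x')\cap K$ be the point provided by Lemma~\ref{l:marked} for $x'$. Since $R_\ell(x')\subset R_s(x)$, the observation and the induction hypothesis give
\[
\sum_{i=0}^{L-1}\min\{r(x,s+i),m+1\}\ge\sum_{i=0}^{L-1}\min\{r(y,i),m\}+\rho L\ge\Big(\frac{\rho m}2+\rho\Big)L.
\]
The blocks $[s,s+L)$ contained in $[0,N)$ are disjoint and cover at least $N-\ell-L$ integers. As $\frac{\rho m}2+\rho>\frac{\rho(m+1)}2$, the claim for $m+1$ follows for all large $N$, uniformly in $x$.
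\end{proof}

\begin{proposition}\label{p:positive}
For every $\varepsilon\in(0,M)$ there is $N(\varepsilon)$ such that, for all $x\in K$ and $N\ge N(\varepsilon)$, the set $R_n(x)$ is $\varepsilon$-dense for at least $\rho N/5$ integers $n\in[0,N)$.
\end{proposition}

\begin{proof}
Fix an integer $n_0\ge0$ with $Mq^{-n_0}\le a/2$, and choose $\eta$ with $q^{n_0}\eta\le\varepsilon$. We claim that $R_{n+n_0}(x)$ is $\varepsilon$-dense whenever $r(x,n)\ge2qa/\eta$.

Indeed, take $b$ and $e_1,\dots,e_r$ as in \eqref{eq:cube}, with $r\ge2qa/\eta$. At least half of the $e_j$ have the same sign. Adding these to $b$ one after the other, we travel a distance greater than $a$ in steps of length at most $\eta$. Hence one of the intervals $[b,b+a]$ and $[b-a,b]$, call it $U$, has the property that each of its closed subintervals of length $\eta$ meets $R_n(x)$. Note that $U\subset I$ because $b\in K$. Let $v$ be the prefix of length $n_0$ of an expansion of the midpoint of $U$. The interval $T_v^{-1}(I)$ contains this midpoint and has length at most $a/2$, so it lies in $U$. Applying $T_v$ proves the claim.

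Now choose $m$ with $\rho m/4\ge2qa/\eta$. If $P$ denotes the number of $n\in[0,N)$ with $r(x,n)\ge\rho m/4$, then the sum in Lemma~\ref{l:average} is at most $mP+\rho mN/4$. Thus $P\ge\rho N/4$ for $N\ge N_m$. By the claim, $R_n(x)$ is $\varepsilon$-dense for at least $\rho N/4-n_0$ integers $n\in[0,N)$.
\end{proof}

Since the proportion $\rho/5$ is the same for all $\varepsilon$, it can be improved to $1$.

\begin{proof}[Proof of Theorem~\ref{th:density}]
Fix $\varepsilon$. Call $n$ \emph{bad} for $x$ if $R_n(x)$ is not $\varepsilon$-dense, and let $f(N)$ be the maximum, over $x\in K$, of the number of bad $n\in[0,N)$. For $x\in K$ and $s\ge0$ we can pick $x'\in R_s(x)\cap K$, and then $R_i(x')\subset R_{s+i}(x)$ for all $i$. Hence any $N$ consecutive times include at most $f(N)$ that are bad for $x$. Put $\gamma=\limsup_N f(N)/N$. Given $\delta>0$, there is a constant $C_\delta\ge0$ with
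\begin{equation}\label{eq:bad}
f(N)\le(\gamma+\delta)N+C_\delta\qquad\text{for all } N.
\end{equation}

Let $\Lambda\ge1$ be an integer. If $R_n(x)$ is $\varepsilon q^{-\Lambda}$-dense, then no time in $[n,n+\Lambda)$ is bad. This is because, for $i<\Lambda$, the preimage under $T_0^i$ of a subinterval of $I$ of length $\varepsilon$ is a subinterval of $I$ of length $\varepsilon q^{-i}$. Let $x\in K$ and $N\ge N(\varepsilon q^{-\Lambda})$, and remove all these intervals $[n,n+\Lambda)$ from $[0,N)$. By Proposition~\ref{p:positive}, at most $(1-\rho/5)N$ integers remain, and they form at most $N/\Lambda+1$ intervals. Applying \eqref{eq:bad} to each of them, we obtain
\[
f(N)\le(\gamma+\delta)\Big(1-\frac\rho5\Big)N+C_\delta\Big(\frac N\Lambda+1\Big).
\]
We divide by $N$ and let $N\to\infty$, then $\Lambda\to\infty$, and finally $\delta\to0$. This gives $\gamma\le(1-\rho/5)\gamma$, so $\gamma=0$. The first statement is thus proved for $x\in K$. It extends to all $x\in(0,M)$, since a suitable block of zeros or of ones sends such a point into $K$.

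For the second statement we may assume $\varepsilon<M$. Write $\xi=q^sx$ with an integer $s\ge0$ and $x\in(0,M)$. If $R_{n+s}(x)$ is $\varepsilon$-dense, then it meets $[0,\varepsilon]$, and so $X(q)$ meets $[\xi q^n-\varepsilon,\xi q^n]$.
\end{proof}

The other two theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{th:universal}]
For $q<\varphi$, combine Theorem~\ref{th:density} with Lemma~\ref{l:universal}. The number $\varphi$ is not a Salem number. For $\varphi<q<2$, the interior point $p=1/(q^2-1)$ satisfies $T_1(p)<0$ and $T_0(p)=M-p$. By \eqref{eq:symmetry}, its only expansion is $0101\cdots$, which is not universal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pm}]
For every word $w$ of length $n\ge1$, we have
\[
2\,T_w(M/2)-M=\sum_{i=1}^n(1-2w_i)\,q^{n-i}\in A(q).
\]
By Theorem~\ref{th:density}, the closure of $A(q)$ contains $[-M,M]$. This closure is invariant under both maps $t\mapsto qt\pm1$. So if it contains $[-s,s]$ with $s\ge1$, then it contains $[-qs-1,qs+1]$. As $M>1$, it is all of $\RR$.
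\end{proof}

\section{Remarks and open questions}

\begin{enumerate}
\item Does (G) hold for all Salem numbers in $(\sqrt2,\varphi)$? The proof of Theorem~\ref{th:density} shows that the bad times have density zero uniformly in $x\in K$. However, Lemma~\ref{l:marked} does not tell us \emph{which} scales occur, and so we cannot treat a prescribed time.

\item Does (U) hold for all non-Pisot $q<\varphi$? Lemma~\ref{l:gain} does not extend to arbitrary angles with a bounded number of moves. For $q=\varphi$, the point $y$ with expansion $10001000\cdots$ has $k(y)=4$ and $l(y)=2$, and the two moves send it to $y$ and $M-y$. If $\omega=\pi/2$ and $g_0<g_1<0$, then every sequence of moves has a negative gain. By continuity, the same holds for any bounded number of moves when $q$ is close enough to $\varphi$. Bases whose other conjugates of modulus at least one all lie near $\pm i$ therefore seem to need a further idea.

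\item How soon does $R_n(x)$ become $\varepsilon$-dense? Each step of the induction in Lemma~\ref{l:average} costs an exponential, so our proof gives a bound of tower type in $1/\varepsilon$. On the other hand, \eqref{eq:garsia} shows that at least a positive power of $1/\varepsilon$ is needed. Is a power enough?

\item Is $1.722\ldots$ the smallest Salem number for which $A(q)$ is not dense? By Theorem~\ref{th:pm}, a smaller one would have to exceed $\varphi$.
\end{enumerate}

\end{document}
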